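# Rational quantum spheres always embed in trivial matrix bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Chirvasitu's *Irremediably singular quantum branched covers* makes four assertions about the C\*-bundle that a rational Natsume–Olsen sphere defines over the spectrum of its centre. We give short, self-contained proofs of the first three. The fourth says that the bundle embeds in a locally trivial subhomogeneous bundle only when the sphere is classical. This is false, so the theorem cannot be proved as stated. We give an explicit counterexample, and then prove that the bundle embeds in a trivial matrix bundle in every dimension and for every rational parameter. We also prove that the claimed equivalence becomes true if the ambient fibres may be no larger than the generic fibre.

## 1. Introduction

Write $e(t)=e^{2\pi i t}$. Let $n\ge2$, let $\theta\in M_n(\mathbb Q)$ be skew-symmetric, and let $q$ be the least positive integer such that $q\theta$ is integral. The Natsume–Olsen sphere [NO] is the universal unital C\*-algebra $A=C(\mathbb S^{2n-1}_\theta)$ generated by normal elements $T_1,\dots,T_n$ with

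$$T_jT_i=e(\theta_{ij})\,T_iT_j,\qquad \sum_i T_i^*T_i=1. \tag{1.1}$$

Write its centre as $C(X)$. For $x\in X$, let $J_x$ be the closed ideal of $A$ generated by the central functions vanishing at $x$. The quotients $\mathcal S_x=A/J_x$ are the fibres of a bundle $\mathcal S\to X$.

A continuous C\*-bundle over $X$ is *subhomogeneous* if its fibre dimensions are bounded. It is a *non-commutative branched cover* if, in addition, its section algebra has a conditional expectation $E$ onto $C(X)$ such that $KE-\mathrm{id}$ is a positive map for some $K$ [PT, BG]. A bundle has *finite type* if it is trivial over each member of a finite open cover.

### Previous work

Natsume and Olsen realized $A$ as an algebra of functions with values in a quantum torus [NO, Theorem 2.5]. For rational $\theta$, Chirvasitu described its centre and Azumaya locus [C2]. The main theorem of [C1], Theorem 0.1, consists of parts (1)–(3) of the theorem below and the following claim.

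> **Claim** ([C1, Theorem 0.1(4)]). $\mathcal S$ embeds into a locally trivial subhomogeneous C\*-bundle over $X$ if and only if $\theta$ is integral.

The proofs of (1)–(3) in [C1] use the description of rational quantum tori by projectively flat bundles, the Natsume–Olsen realization, a finite-type criterion from dimension theory, and a theorem of Blanchard and Gogić [BG]. The argument for the Claim uses a Heegaard splitting and homotopies in spaces of embeddings. I know of no other proof of (1)–(3) for these spheres, and of no earlier correction of the Claim.

### Results

The fibres of $\mathcal S$ over a dense open set are full matrix algebras $M_r$ (Lemma 1). For $n=2$ we have $r=q$.

**Theorem.** *Let $n\ge2$ and let $\theta\in M_n(\mathbb Q)$ be skew-symmetric.*

1. *$\mathcal S\to X$ is a non-commutative branched cover with section algebra $A$.*
2. *$\mathcal S$ has finite type over each stratum $X_d=\{x:\dim\mathcal S_x=d\}$.*
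3. *There is a unique tracial conditional expectation $E:A\to C(X)$. The map $KE-\mathrm{id}$ is positive for*
$$K=\sup_{x\in X}\sum(\text{dimensions of the irreducible representations of }\mathcal S_x)=r,$$
*and no conditional expectation onto $C(X)$ admits a smaller constant.*
4. *$\mathcal S$ always embeds unitally in a trivial bundle $X\times M_N$. The embedding can be chosen so that the normalized trace restricts to $E$.*
5. *If $\mathcal S$ embeds unitally in a locally trivial $M_N$-bundle, then $qr$ divides $N$. Conversely, for $n=2$ it embeds unitally in $X\times M_N$ whenever $qr=q^2$ divides $N$.*
6. *$\mathcal S$ embeds in a locally trivial C\*-bundle with fibres of dimension at most $r^2$ if and only if $\theta$ is integral.*

Parts (1)–(3) are those of [C1], at full strength, and only their proofs are new. Part (4) is new and shows that **the Claim fails for every non-integral rational $\theta$**. Parts (5) and (6) give the rigidity that does hold. They are new, except that the necessity of $q^2\mid N$ for $n=2$ is stated in [C1, Corollary 1.8]. Its proof there uses the faulty step identified in Section 4.

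We use no result of [C1] or [C2]. Apart from basic C\*-algebra theory, we need only the Fuglede–Putnam and Stone–Weierstrass theorems and the extension of characters from a finite subgroup of a torus. Section 6 also uses the homotopy invariance of fibre bundles.

### Conventions

The topology of $\mathcal S$ has as a base the tubes
$$\{b\in\mathcal S_x: x\in O,\ \|b-a_x\|<\varepsilon\},$$
where $O\subset X$ is open, $\varepsilon>0$, and $a_x$ is the image in $\mathcal S_x$ of an element $a\in A$.

An *embedding* is a continuous bundle map that is an injective \*-homomorphism on every fibre. A family of injective \*-homomorphisms $\iota_x:\mathcal S_x\to M_N$ is an embedding in $X\times M_N$ provided that $x\mapsto\iota_x(a_x)$ is continuous for every $a\in A$. It is then also a homeomorphism onto its image, because it is fibrewise isometric and carries tubes to tubes. The same holds over any subset of $X$.

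We write $\mu_k$ for the group of $k$-th roots of unity and $\operatorname{tr}$ for the normalized trace.

## 2. A matrix model

We realize $A$ as an algebra of equivariant matrix functions on the unit sphere $S\subset\mathbb C^n$. This is a finite-group version of the splitting homomorphism of Connes and Dubois-Violette [CD]. It parallels the usual description of rational rotation algebras [HS].

On $\ell^2((\mathbb Z/q)^n)$, the unitaries
$$u_j\delta_m=e\Big(\sum_{i<j}\theta_{ij}m_i\Big)\delta_{m+e_j}$$
satisfy $u_ju_i=e(\theta_{ij})u_iu_j$. Here $e_j$ is the $j$-th standard basis vector. Restrict these unitaries to an irreducible subspace, of dimension $r$ say. From now on $u_1,\dots,u_n$ generate $M_r$.

Let $\Gamma\subset\mu_q^n$ be the finite group generated by the elements
$$\gamma^{(j)}=(e(\theta_{1j}),\dots,e(\theta_{nj})),\qquad 1\le j\le n.$$
It acts on $S$ by coordinatewise multiplication. Since $u_ju_iu_j^*=\gamma^{(j)}_iu_i$, it also acts on $M_r$ by inner automorphisms $\alpha_\gamma$, with
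$$\alpha_\gamma(u_i)=\gamma_iu_i,\qquad \alpha_{\gamma^{(j)}}=\operatorname{Ad}u_j.$$
A matrix fixed by $\alpha$ commutes with every $u_j$, so it is scalar.

For $z\in S$, put $\operatorname{supp}z=\{i:z_i\ne0\}$. Call $z$, and its orbit, *generic* if no coordinate of $z$ vanishes. For nonempty $I\subset\{1,\dots,n\}$, put $A_I=C^*(u_i:i\in I)\subset M_r$.

**Lemma 1.** *The assignment $T_j\mapsto(z\mapsto z_ju_j)$ identifies $A$ with*
$$B=\{a\in C(S,M_r):a(\gamma z)=\alpha_\gamma(a(z))\text{ for all }\gamma\in\Gamma,\ z\in S\}.$$
*Under this identification $X=S/\Gamma$, and evaluation at $z$ identifies $\mathcal S_{\Gamma z}$ with $A_{\operatorname{supp}z}$. The bundle $\mathcal S$ is continuous and has section algebra $A$.*

*Proof.* The functions $z_ju_j$ lie in $B$ and satisfy (1.1), so they define a \*-homomorphism $\Phi:A\to B$. For $k\in\mathbb N^n$ write $T^k=T_1^{k_1}\cdots T_n^{k_n}$, and similarly $u^k$ and $z^k$.

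*Injectivity.* We use the standard gauge-invariance argument. By Fuglede–Putnam, $T_j^*T_i=e(-\theta_{ij})T_iT_j^*$. Hence the elements $h_j=T_j^*T_j$ are central, and the monomials $T^k(T^l)^*$ span a dense subspace of $A$.

The torus $\mathbb T^n$ acts on $A$ by $T_j\mapsto\lambda_jT_j$. Averaging over this action is a faithful positive map onto $C^*(h_1,\dots,h_n)$. It preserves $\ker\Phi$, since $\Phi(\lambda\cdot a)(z)=\Phi(a)(\lambda z)$.

Every element of $C^*(h_1,\dots,h_n)$ is $f(h_1,\dots,h_n)$ for a continuous function $f$ on the standard simplex. Its image $f(|z_1|^2,\dots,|z_n|^2)$ vanishes identically only if $f=0$. So if $\Phi(a)=0$, the average of $a^*a$ is zero, and $a=0$.

*Surjectivity.* By Stone–Weierstrass and averaging over $\Gamma$, the equivariant functions of the form $z^k\bar z^lb$, with $b\in M_r$, span a dense subspace of $B$. Equivariance means that $\alpha_\gamma(b)=\gamma^{k-l}b$. The unitary $u^k(u^l)^*$ satisfies the same equation. Since fixed matrices are scalar, $b$ is a scalar multiple of this unitary. Thus $z^k\bar z^lb$ is a multiple of $\Phi(T^k(T^l)^*)$.

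*Centre and fibres.* The evaluation $\operatorname{ev}_z$ has image $A_{\operatorname{supp}z}$, which is $M_r$ on the dense set of generic points. So the centre consists of the scalar-valued functions in $B$, and equals $C(S/\Gamma)$.

For $a\in A$, the function $h(w)=\|a(w)\|$ belongs to $C(S/\Gamma)$, and
$$\Big\|a-\frac{h}{h+\varepsilon}\,a\Big\|\le\varepsilon .$$
So $a(z)=0$ implies $a\in J_{\Gamma z}$. The converse is clear, and therefore $\ker\operatorname{ev}_z=J_{\Gamma z}$.

In particular $x\mapsto\|a_x\|=h(x)$ is continuous. By a partition of unity, every continuous section is a uniform limit of elements of $A$, and so lies in $A$. ∎

## 3. Proof of parts (1)–(3)

**Parts (1) and (3).** The formula
$$E(a)(\Gamma z)=\operatorname{tr}a(z)$$
defines a tracial conditional expectation onto $C(X)$. Every positive $b\in M_r$ satisfies $b\le r\operatorname{tr}(b)1$, so $rE-\mathrm{id}$ is positive. Together with Lemma 1, this proves (1).

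Each fibre is a unital subalgebra of $M_r$, so all its irreducible representations occur in $\mathbb C^r$. Their dimensions sum to at most $r$, with equality at generic points. Hence the supremum in (3) is $r$.

Now let $F:A\to C(X)$ be any conditional expectation. It is $C(X)$-linear, so $F(a)(x)=\varphi_x(a_x)$ for a state $\varphi_x$ of $\mathcal S_x$. Let $x$ be generic, so that $\mathcal S_x\cong M_r$.

- If $F$ is tracial, then $\varphi_x=\operatorname{tr}$. Generic points are dense, so $F=E$.
- If $KF-\mathrm{id}$ is positive, lift the diagonal matrix units $e_{ii}\in M_r$ to positive elements of $A$. This gives $K\varphi_x(e_{ii})\ge1$, and summing over $i$ gives $K\ge r$. ∎

**Part (2).** Cover $\mathbb C\setminus\{0\}$ by finitely many open sectors of angle less than $2\pi/q$. For each $I$ with $\dim A_I=d$, and each choice $(\Sigma_i)_{i\in I}$ of such sectors, put
$$O=\{z\in S:\Gamma z\in X_d,\ z_i\in\Sigma_i\text{ for all }i\in I\}.$$
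The orbit map is open, so the images of these sets form a finite open cover of $X_d$.

For $z\in O$ we have $A_{\operatorname{supp}z}\supset A_I$, with equality because both have dimension $d$. If $z$ and $\gamma z$ both lie in $O$, then $\gamma_i=1$ for all $i\in I$. In that case $\alpha_\gamma$ fixes $A_I$ pointwise, so $\operatorname{ev}_{\gamma z}=\operatorname{ev}_z$. Thus evaluation descends continuously to the image of $O$ and trivializes $\mathcal S$ there, with fibre $A_I$. ∎

## 4. An explicit counterexample to the Claim

Call a family $(\rho_z)_{z\in S}$ of unital representations $A\to M_N$ *admissible* if

- $z\mapsto\rho_z(a)$ is continuous for every $a\in A$, and
- each $\rho_z$ is unitarily equivalent to a direct sum of copies of $\operatorname{ev}_z$.

It suffices to check continuity on the generators. For a subgroup $H\le\Gamma$, call the family *$H$-invariant* if $\rho_{hz}=\rho_z$ for all $h\in H$ and $z\in S$.

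An admissible family satisfies $\ker\rho_z=J_{\Gamma z}$ and $\operatorname{tr}\rho_z(a)=E(a)(\Gamma z)$. Consequently:

> **Criterion.** A $\Gamma$-invariant admissible family gives a unital embedding $\mathcal S\hookrightarrow X\times M_N$ under which the normalized trace restricts to $E$.

Since $\alpha_\gamma$ is inner, we also have the unitary equivalences
$$\operatorname{ev}_{\gamma z}\simeq\operatorname{ev}_z\qquad(\gamma\in\Gamma). \tag{4.1}$$

We will use weighted clock and shift matrices. Let $\zeta$ be a primitive $k$-th root of unity, $k\ge2$. On $\mathbb C^k$, with basis $\delta_0,\dots,\delta_{k-1}$, set
$$D\delta_s=\zeta^s\delta_s,\qquad W(a,b)\delta_s=\begin{cases}a\,\delta_{s+1},&s<k-1,\\ b\,\delta_0,&s=k-1.\end{cases}$$
Then
$$D\,W(a,b)=\zeta\,W(a,b)\,D,\qquad W(a,b)^k=a^{k-1}b\cdot1. \tag{4.2}$$

Now let $n=2$ and $q\ge2$, and take $k=q$ and $\zeta=e(\theta_{12})$. In Section 2 we may use the irreducible pair $u_1=W(1,1)$, $u_2=D$. Thus $r=q$ and $\Gamma=\mu_q^2$. For $w\in\mathbb C$ put
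$$R(w)=W\big(|w|,\ w^q/|w|^{q-1}\big),\qquad R(0)=0 .$$

**Proposition 2.** *The formulas*
$$\rho_z(T_1)=R(z_1)\otimes1,\qquad \rho_z(T_2)=D\otimes R(z_2) \tag{4.3}$$
*define a unital embedding $\mathcal S\hookrightarrow X\times M_{q^2}$.*

*Proof.* The matrix $R(w)$ is $|w|$ times a unitary. So it is normal, and it is continuous in $w$, including at $0$. By (4.2), the matrices (4.3) satisfy (1.1). Since $R(w)$ depends only on $w^q$, the resulting continuous family is $\Gamma$-invariant.

Write $w=|w|\lambda$ with $|\lambda|=1$. Conjugation by $\operatorname{diag}(1,\lambda,\dots,\lambda^{q-1})$ fixes $D$ and takes $R(w)$ to $wu_1$. So the pair (4.3) is unitarily equivalent to $(z_1u_1\otimes1,\ z_2u_2\otimes u_1)$. Diagonalizing $u_1$ in the second factor and using (4.1) gives
$$\rho_z\simeq\bigoplus_{s=0}^{q-1}\operatorname{ev}_{(z_1,\zeta^sz_2)}\simeq\operatorname{ev}_z^{\oplus q}.$$
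This holds at every $z$, including those with $z_1=0$ or $z_2=0$. The family is therefore admissible, and the Criterion applies. ∎

**The smallest case.** Take $\theta_{12}=1/2$. Then $X=\{(w_1,w_2)\in\mathbb C^2:|w_1|+|w_2|=1\}$, where $w_j=T_j^2$. The embedding in $X\times M_4$ is
$$T_1\mapsto\frac1{\sqrt{|w_1|}}\begin{pmatrix}0&w_1\\|w_1|&0\end{pmatrix}\otimes1,\qquad T_2\mapsto\begin{pmatrix}1&0\\0&-1\end{pmatrix}\otimes\frac1{\sqrt{|w_2|}}\begin{pmatrix}0&w_2\\|w_2|&0\end{pmatrix},$$
where the $j$-th matrix is $0$ when $w_j=0$. On the circle $w_2=0$, the first matrix has both eigenvalues $\pm\sqrt{w_1}$, so the singular fibre $\mathbb C^2$ is represented faithfully. The same holds for the second matrix on the circle $w_1=0$.

**Remark (the error in [C1]).** The proof of [C1, Proposition 1.7] cuts a solid torus along a meridian disc. It asserts that an embedding in an $M_{qd}$-bundle exists if and only if one particular embedding over the disc, the "left-tensorand" one, is homotopic to its twist by the gluing automorphism. In fact it is enough that *some* embedding over the disc be homotopic to its twist, and the space of these embeddings is disconnected.

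To see the difference, take a disc on which $T_1$ is invertible, and trivialize the $q$ eigenbundles of $T_1$ over it. Along the boundary, $T_2$ maps each eigenbundle isomorphically to the next. The winding numbers of the $q$ determinants are homotopy invariants of the embedding, and the gluing permutes them cyclically. For the left-tensorand embedding they are $(d,0,\dots,0)$, which is not cyclically invariant. For (4.3), where $d=q$, they are $(1,\dots,1)$. Nothing below depends on this remark.

## 5. Proof of part (4)

We make the family $(\operatorname{ev}_z)$ invariant one prime at a time. The method is to average against cyclically permuted projections, as is usual for actions with the Rokhlin property [I]. The projections come from the linearization of forms by generalized Clifford matrices [Ch, BH].

**Lemma 3.** *Let $p$ be prime, $\zeta=e(1/p)$ and $m\ge1$. There is a continuous projection-valued map $P:\mathbb C^m\setminus\{0\}\to M_{p^m}$ such that, for each $w$, the projections $P(\zeta^sw)$, $0\le s<p$, are mutually orthogonal and sum to $1$.*

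*Proof.* Use the matrices (4.2) with $k=p$, and put
$$B_j(w)=D^{\otimes(j-1)}\otimes W\big(w_j,\bar w_j^{\,p-1}\big)\otimes1^{\otimes(m-j)}.$$
Then
$$B_j(\zeta w)=\zeta B_j(w),\qquad B_j^p=|w_j|^{2p-2},\qquad B_jB_i=\zeta B_iB_j\quad(i<j).$$

If $ba=\zeta ab$, then $(a+b)^p=a^p+b^p$. Indeed, for $0<l<p$ the coefficient of $a^lb^{p-l}$ is the Gaussian binomial coefficient $\prod_{i=1}^l(1-\zeta^{p-i+1})/(1-\zeta^i)$, which is zero. By induction,
$$\Big(\sum_jB_j\Big)^p=c\cdot1,\qquad c=\sum_j|w_j|^{2p-2}>0 .$$
So $v=c^{-1/p}\sum_jB_j$ satisfies $v^p=1$ and $v(\zeta w)=\zeta v(w)$.

To make $v$ unitary, put $h=\big(\sum_{l=0}^{p-1}(v^l)^*v^l\big)^{1/2}\ge1$. Then $v^*h^2v=h^2$ and $h(\zeta w)=h(w)$. Hence $U=hvh^{-1}$ is a continuous unitary-valued function with $U^p=1$ and $U(\zeta w)=\zeta U(w)$.

Take $P=\frac1p\sum_{l=0}^{p-1}U^l$. Then $P(\zeta^sw)$ is the spectral projection of $U(w)$ for the eigenvalue $\zeta^{-s}$. ∎

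**Lemma 4.** *Let $H\le G\le\Gamma$ with $[G:H]=p$ prime. If an $H$-invariant admissible family exists, then so does a $G$-invariant one.*

*Proof.* Let $(\rho_z)$ be the given family, and choose a character $\chi:G\to\mu_p$ with kernel $H$. Write $G_z$ for the stabilizer of $z$, and put
$$\Omega=\{z\in S:G_z\subset H\}.$$
This set is $G$-invariant and contains the generic points. If $z\notin\Omega$, then $G=HG_z$ because the index is prime. Hence
$$\rho_{\gamma z}=\rho_z\qquad(z\notin\Omega,\ \gamma\in G). \tag{5.1}$$

Let $I$ be the support of a point $z\in\Omega$. The kernel of the coordinate projection $G\to\mathbb T^I$ is $G_z$, which lies in $H$. So $\chi$ factors through the image of $G$ in $\mathbb T^I$, and extends to a character of $\mathbb T^I$. That is, $\chi(\gamma)=\prod_{i\in I}\gamma_i^{k_i}$ for some integers $k_i$. We may take them positive, since $\gamma_i^q=1$.

Choose one monomial $\prod_{i\in I}z_i^{k_i}$ in this way for each such $I$. Together they give a continuous map $f:S\to\mathbb C^m$, with $1\le m<2^n$, that is nowhere zero on $\Omega$ and satisfies
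$$f(\gamma z)=\chi(\gamma)f(z)\qquad(\gamma\in G).$$
This identity forces $f=0$ off $\Omega$. In particular $\Omega$ is open.

With $P$ from Lemma 3, define
$$\rho'_z(a)=\begin{cases}\displaystyle\sum_{\gamma H\in G/H}\rho_{\gamma z}(a)\otimes P(f(\gamma z)),&z\in\Omega,\\[3mm] \rho_z(a)\otimes1,&z\notin\Omega.\end{cases}$$
Each summand depends only on the coset $\gamma H$. The $p$ projections in the sum are orthogonal and add up to $1$. So each $\rho'_z$ is a unital representation, and by (4.1) it is equivalent to a multiple of $\operatorname{ev}_z$.

The family is $G$-invariant on $\Omega$ by reindexing the sum, and off $\Omega$ by (5.1). It is continuous on the open set $\Omega$. Finally, for all $z\in S$,
$$\|\rho'_z(a)-\rho_z(a)\otimes1\|\le\max_{\gamma\in G}\|\rho_{\gamma z}(a)-\rho_z(a)\|.$$
The right side is continuous on $S$ and vanishes off $\Omega$ by (5.1). So $\rho'_z(a)$ is also continuous at every point outside $\Omega$. ∎

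**Proof of (4).** The finite abelian group $\Gamma$ has a chain of subgroups $1=H_0\le\dots\le H_l=\Gamma$ with prime indices. The family $(\operatorname{ev}_z)$ is admissible and $H_0$-invariant. Apply Lemma 4 along the chain, and then apply the Criterion. The construction gives $N\le r|\Gamma|^{2^n}$. ∎

## 6. Proof of parts (5) and (6)

**Part (5).** The converse for $n=2$ follows by taking direct sums of the embedding in Proposition 2. It is trivial when $q=1$.

Now let $n\ge2$ be arbitrary, and suppose that $\mathcal S$ embeds in a locally trivial $M_N$-bundle $\mathcal M$. We only need the embedding to be unital over generic points. Then $N=rd$ for an integer $d$, and we must show that $d\theta_{ij}\in\mathbb Z$ for all $i\ne j$. We do this by the standard determinant computation for projective unitary bundles on a 2-torus.

Fix $i\ne j$. For $z\in S$ define $\phi_z:\mathbb R^2\to S$ by
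$$\phi_z(s,t)=\big(e(s\theta_{ki}+t\theta_{kj})\,z_k\big)_{k=1}^n.$$
Translating the argument by $\epsilon_1=(1,0)$ or $\epsilon_2=(0,1)$ multiplies $\phi_z$ by $\gamma^{(i)}$ or $\gamma^{(j)}$ respectively. So $\phi_z$ descends to a map $\bar\phi_z:\mathbb R^2/\mathbb Z^2\to X$.

These maps are all homotopic, since $S$ is path-connected. When $z$ is the $i$-th basis vector, $\bar\phi_z$ does not depend on $s$, because $\theta_{ii}=0$. It therefore factors through a circle. Every $M_N$-bundle on a circle is trivial, since $PU(N)$ is connected. Hence $\bar\phi_z^*\mathcal M$ is trivial for every $z$.

Fix a generic $z$ and a trivialization of $\bar\phi_z^*\mathcal M$. For $y\in\mathbb R^2$, identify the fibre of $\mathcal S$ over $\bar\phi_z(y)$ with $M_r$ by evaluation at $\phi_z(y)$. The embedding becomes a continuous family of unital \*-homomorphisms $\psi_y:M_r\to M_N$ with
$$\psi_{y+\epsilon_1}\circ\operatorname{Ad}u_i=\psi_y=\psi_{y+\epsilon_2}\circ\operatorname{Ad}u_j. \tag{6.1}$$

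The unital \*-homomorphisms $M_r\to M_N=M_r\otimes M_d$ form a single orbit under conjugation by $SU(N)$. The orbit map is a fibre bundle and $\mathbb R^2$ is contractible. So there is a continuous $w:\mathbb R^2\to SU(N)$ with
$$\psi_y(b)=w(y)(b\otimes1)w(y)^*.$$
The commutant of $M_r\otimes1$ is $1\otimes M_d$. Thus (6.1) gives continuous maps $c_1,c_2:\mathbb R^2\to U(d)$ with
$$w(y+\epsilon_1)=w(y)\big(u_i^*\otimes c_1(y)\big),\qquad w(y+\epsilon_2)=w(y)\big(u_j^*\otimes c_2(y)\big).$$
Taking determinants shows that $(\det c_1)^r$ and $(\det c_2)^r$ are constant. By continuity, so are $\det c_1$ and $\det c_2$.

Computing $w(y+\epsilon_1+\epsilon_2)$ in two ways gives
$$c_1(y)\,c_2(y+\epsilon_1)=e(\theta_{ij})\,c_2(y)\,c_1(y+\epsilon_2).$$
Taking determinants again gives $e(d\theta_{ij})=1$. So $d\theta$ is integral, which means that $q\mid d$ and $qr\mid N$. ∎

**Part (6).** If $\theta$ is integral, then $r=1$ and $\mathcal S=X\times\mathbb C$.

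Conversely, suppose that $\mathcal S$ embeds in a locally trivial C\*-bundle with fibres of dimension at most $r^2$. Over generic points the embedding is onto, and hence unital. Since $X$ is connected, every ambient fibre is then isomorphic to $M_r$. The proof of (5) gives $qr\mid r$, so $q=1$. ∎

## References

[BG] E. Blanchard and I. Gogić, *On unital C(X)-algebras and C(X)-valued conditional expectations of finite index*, Linear Multilinear Algebra 64 (2016).

[BH] J. Backelin and J. Herzog, *On Ulrich-modules over hypersurface rings*, in Commutative Algebra, MSRI Publ. 15, Springer, 1989.

[C1] A. Chirvasitu, *Irremediably singular quantum branched covers*, arXiv:2605.24007 (May 2026).

[C2] A. Chirvasitu, *Polynomial identities and Azumaya loci for rational quantum spheres*, arXiv:2508.04922.

[CD] A. Connes and M. Dubois-Violette, *Noncommutative finite-dimensional manifolds. I. Spherical manifolds and related examples*, Comm. Math. Phys. 230 (2002); arXiv:math/0107070.

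[Ch] L. N. Childs, *Linearizing of n-ic forms and generalized Clifford algebras*, Linear Multilinear Algebra 5 (1978), 267–278.

[HS] R. Høegh-Krohn and T. Skjelbred, *Classification of C\*-algebras admitting ergodic actions of the two-dimensional torus*, J. Reine Angew. Math. 328 (1981).

[I] M. Izumi, *Finite group actions on C\*-algebras with the Rohlin property, I*, Duke Math. J. 122 (2004).

[NO] T. Natsume and C. L. Olsen, *Toeplitz operators on noncommutative spheres and an index theorem*, Indiana Univ. Math. J. 46 (1997).

[PT] A. Pavlov and E. Troitsky, *Quantization of branched coverings*, Russ. J. Math. Phys. 18 (2011); arXiv:1002.3491.
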